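\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf H}
\newcommand{\K}{\mathbf K}
\newcommand{\Ca}{\mathbf{Ca}}
\newcommand{\SU}[1]{\mathbf{SU}(#1)}
\newcommand{\U}[1]{\mathbf{U}(#1)}
\newcommand{\SP}[1]{\mathbf{Sp}(#1)}
\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\newcommand{\Spin}[1]{\mathbf{Spin}(#1)}
\newcommand{\F}{\mathbf F_4}
\newcommand{\G}{\mathbf G_2}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lh}{\mathfrak h}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Taut actions on rank one symmetric spaces]{The classification of taut actions on compact rank one symmetric spaces}
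\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the isometric actions of compact Lie groups on compact rank one symmetric spaces whose orbits are all $\Z_2$-taut. In particular, we classify all taut representations, reducible or not.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to prove the following classification.

\begin{thm}\label{main}
Let a compact connected Lie group $G$ act isometrically on a compact rank one symmetric space $X$.

\textup{(a)} Let $X$ be $S^m$, $\R P^m$, $\C P^m$ or $\Q P^m$, and lift the action to a representation of $G$, $G$, $\U1\cdot G$ or $\SP1\cdot G$, respectively. The action is taut if and only if this representation is orbit equivalent to a product of representations from the following list:
\begin{enumerate}
\item polar representations;
\item $\SO n$, $\U n$, $\SP n$ on any number of copies of $\R^n$, $\C^n$, $\Q^n$;
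\item $\SO2\times\Spin9$ on $\R^2\otimes\R^{16}$, $\U2\times\SP n$ on $\C^2\otimes_\C\C^{2n}$, and $\SU2\times\SP n$ on $S^3(\C^2)\otimes_\Q\Q^n$, where $n\geq2$;
\item $\Spin9$ on $\R^{16}\oplus\R^{16}$;
\item $\U n\times\U1$ on $\C^n\oplus\C^n$, where $n\geq2$ and $\U1$ acts on one summand only;
\item $\SP n\times K$ on $\Q^n\oplus\Q^n$, where $n\geq2$ and $K\subset\SP1\times\SP1$ acts from the right and is one of $\U1\times1$, $\Delta\U1$, $\U1\times\U1$, $\Delta\SP1$, $\SP1\times1$;
\item $\SP1\times\U1$ on $\Q^k\oplus\Q$, where $k\geq1$, $\SP1$ acts from the left on all coordinates and $\U1$ from the right on the last one.
\end{enumerate}

\textup{(b)} Let $X=\Ca P^2$ and $G\subset\F$. The action is taut if and only if it is polar or $G$ is conjugate to one of the standard subgroups
\[ \Spin7,\quad \Spin6\cdot\Spin2,\quad \Spin6,\quad \G \]
of $\Spin8$, or to one of the subgroups
\[ \SU3,\quad \SO3,\quad \SU2,\quad \U1\subset\SU2 \]
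of $\SU3\subset\G$.
\end{thm}

For a closed submanifold $M$ of a complete Riemannian manifold $X$ and $q\in X$, let $E_q$ be the energy on the space $\mathcal P(X,M\times q)$ of $H^1$-paths from $M$ to $q$. One calls $M$ \emph{taut} if $E_q$ is a $\Z_2$-perfect Morse function whenever $q$ is not a focal point~\cite{TT}. An action is \emph{taut} if its orbits are, and \emph{polar} if some complete submanifold, a \emph{section}, meets every orbit and always orthogonally. Tautness depends only on the identity component, so the theorem covers disconnected groups too. Two representations are \emph{orbit equivalent} if an isometry matches their orbits. The \emph{product} of $(G_1,V_1)$ and $(G_2,V_2)$ is $(G_1\times G_2,V_1\oplus V_2)$.

Polar representations are taut by~\cite{BS,D}. Biliotti and Gorodski~\cite{BG} proved the same for the polar actions on compact rank one symmetric spaces, using the classification in~\cite{PTh}; one further polar action on $\Ca P^2$ was found in~\cite{GK}. Wiesendorf~\cite{W} then showed that an action is taut whenever its orbit space is a discrete quotient of a symmetric space. This covers all polar actions on symmetric spaces, and also the actions with a quotient of constant curvature~$4$ found in~\cite{GL,GK}. In the converse direction, taut representations were classified by Gorodski and Thorbergsson~\cite{GT} in the irreducible case, and by Gorodski~\cite{G} for simple groups. We use both results. To our knowledge, the case of reducible representations of general groups and the case of $\Ca P^2$ were open.

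The main step is a splitting principle, Theorem~\ref{split}. It says that the orbits of a taut representation are products, except for interactions between pairs of summands on whose unit spheres the group is transitive. It rests on a curvature inequality, Proposition~\ref{curv}. Part~(a) follows quickly from the splitting principle. For part~(b) we apply it to slice representations, and we prove that the eight listed groups are taut by the reduction principle of~\cite{BG} and by counting geodesics.

We have not found in the literature the tautness of family~(7), of the case $K=\U1\times1$ of~(6), or of the eight actions in~(b). By~\cite{GL,GK}, none of these has an orbifold as its quotient. Family~(7) shows, for instance, that the circle which rotates one homogeneous coordinate of $\Q P^k$ acts tautly.

\section{Some hereditary properties}

We will use the following results.

\begin{thm}[Wiesendorf~\cite{W}, Theorems A and C]\label{wies}
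A closed submanifold is taut if and only if all the functionals $E_q$ are Morse-Bott. If two actions of compact connected groups on complete manifolds have isometric orbit spaces and one of them is taut, then so is the other.
\end{thm}

The necessity of the Morse-Bott condition goes back to~\cite{Oz,TT}. For an orbit of a representation, the condition says that all height functions are Morse-Bott. A representation is taut if and only if its restriction to the unit sphere is. Subrepresentations and products of taut representations are taut.

\begin{thm}[\cite{GT,G}]\label{known}
The taut irreducible representations of compact connected groups are the polar ones and those in~\textup{(3)}. For $k\geq2$, the sum of $k$ copies of $(\SU n,\C^n)$ with $n\geq3$, $(\G,\R^7)$, $(\Spin7,\R^8)$ or $(\Spin9,\R^{16})$ is taut if and only if $k<n$, $k=2$, $k\leq3$ or $k=2$, respectively.
\end{thm}

\begin{lem}\label{slice}
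The slice representations of a taut action are taut. If $U\oplus W$ is a taut representation and $x\in U$, then the orbits of $G_x$ in $W$ are taut and connected.
\end{lem}

\Pf For representations this is in~\cite{GT}; see also~\cite[\S2]{G}. For a general action, let $u$, $v$ lie in the slice at $x$, with $u$ not focal for $G_xv$. Rescale the metric by $1/t$. As $t\to0$, the orbit $G\exp(tv)$ converges smoothly on bounded sets to $T_x(Gx)\times G_xv$. Intersect this limit with a large ball around $u$. The intersection retracts onto $G_xv$, and the critical points of $|\cdot-u|^2$ on it are those on $G_xv$. For small $t$, the corresponding piece of $G\exp(tv)$ has the same homotopy type and the same number of critical points. It is homotopy equivalent to a sublevel set of the energy, since the ball is smaller than the injectivity radius. Hence $|\cdot-u|^2$ is perfect on $G_xv$. \EPf

\medskip

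The next lemma is a converse to the reduction principle of~\cite{GT,BG}.

\begin{lem}\label{fix}
Let $G$ act tautly on $X$, and let $L$ be a group of isometries of $X$ that normalizes $G$. Then the connected centralizer $Z_G(L)^0$ acts tautly on each component $Y$ of $X^L$.
\end{lem}

\Pf Let $p$, $q\in Y$ and $M=Gp$. The closure of $L$ is a compact group that acts on $\mathcal P(X,M\times q)$ and preserves $E_q$. Its fixed point set is $\mathcal P(Y,(M\cap Y)\times q)$, and the components of $M\cap Y$ are $Z_G(L)^0$-orbits. The restriction of an invariant Morse-Bott function to the fixed point set is Morse-Bott, since its critical set and the kernel of its Hessian are the fixed parts of the original ones. Now apply Theorem~\ref{wies}. \EPf

\section{A curvature argument}

In this section and the next, $G$ is connected and acts tautly on a Euclidean space. Let $U$ and $W$ be orthogonal invariant subspaces, and let $x\in U$, $w\in W$. Denote by $N$ the orthogonal complement of $\Lg_xw$ in $\Lg w$, and define a surjective linear map
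\[ \Phi:\Lg x\to N,\qquad \Phi(\xi x)=\mathrm{pr}_N(\xi w)\quad(\xi\in\Lg). \]

\begin{prop}\label{curv}
Suppose $|w|=1$, and suppose the second fundamental form of $Gx$ in $U$ satisfies $|II(v,v)|\leq\kappa|v|^2$. Then $\|\Phi\|\leq\kappa$.
\end{prop}

\Pf Assume $\lambda=\|\Phi\|^2>0$. On $M=G(x+w)$ consider the height function
\[ f(a+b)=\lambda\langle a,x\rangle-\langle b,w\rangle=\mathrm{const}-\tfrac\lambda2|a-x|^2+\tfrac12|b-w|^2, \]
where $a\in U$ and $b\in W$. The point $x+w$ is critical. The tangent vectors there are $v+\Phi v+z$ with $v\in\Lg x$ and $z\in\Lg_xw$, and the Hessian is $-\lambda|v|^2+|\Phi v|^2+|z|^2$. This form is degenerate. Since $f$ is Morse-Bott, there are other critical points $a+b$ at the same level arbitrarily near $x+w$. Put $d=|a-x|$. Then $|b-w|^2=\lambda d^2$, and in particular $d>0$.

Criticality of $a+b$ means that $\lambda\langle a,\xi x\rangle=\langle b,\xi w\rangle$ for all $\xi\in\Lg$. So $b\perp\Lg_xw$, and the projections $a'$ of $a$ to $\Lg x$ and $b'$ of $b$ to $N$ satisfy $\lambda a'=\Phi^*b'$. Therefore
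\[ \lambda|a'|^2\leq|b'|^2. \]
The component of $a-x$ normal to $Gx$ at $x$ has length at most $(\kappa/2+o(1))d^2$. Also $N\perp w$ and $\langle b-w,w\rangle=-\lambda d^2/2$. Hence
\[ |a'|^2\geq d^2-(\kappa^2+o(1))d^4/4,\qquad |b'|^2\leq\lambda d^2-\lambda^2d^4/4. \]
Letting $d\to0$ gives $\lambda\leq\kappa^2$. \EPf

\medskip

We call $U$ and $W$ \emph{independent} if $G(x+w)=Gx+Gw$ for all $x\in U$ and $w\in W$. Equivalently, $\Lg=\Lg_x+\Lg_w$ for all $x$ and $w$; equivalently, the identity component of a principal isotropy group of $U$ has the same orbits in $W$ as $G$. An irreducible summand of dimension at least~$2$ is \emph{round} if $G$ is transitive on its unit sphere. Two summands are \emph{linked} if they are round and not independent.

\begin{lem}\label{coiso}
If $U$ and $W$ are round and $|x|=|w|=1$, then $\Phi\Phi^*=\mathrm{id}_N$.
\end{lem}

\Pf The kernel of $\Phi$ is $\Lg_wx$. The inverse of the restriction of $\Phi$ to $(\Lg_wx)^\perp$ is the restriction to $N$ of the map defined with $x$ and $w$ interchanged. Both have norm at most~$1$ by Proposition~\ref{curv}, so both are isometries. \EPf

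\begin{lem}\label{pair}
Let $U$ and $W$ be linked. Then either they are equivalent planes, or some simple normal subgroup $S$ of $G$ is transitive on both unit spheres and $U\cong W$ as $S$-modules. If $\dim U$ is $2$ or odd, then $U\cong W$ as $G$-modules.
\end{lem}

\Pf A connected linear group that is transitive on a sphere of dimension at least~$2$ is the product of a transitive simple factor and a group of scalars $1$, $\U1$ or $\SP1$. The simple factor is $\SO n$, $\SU n$, $\SP n$, $\G$, $\Spin7$ or $\Spin9$, and it is unique except for $\SO4$; see~\cite[7.13]{Be}. No normal subgroup can be transitive on one of our two spheres and trivial on the other.

It follows that if one summand is a plane, then so is the other. The two weights are then proportional, and Lemma~\ref{coiso} shows that they agree up to sign.

Otherwise, the simple factor of each summand acts nontrivially on the other. If these factors are different, then each acts on the other summand by the scalars $\SP1$. In that case both summands are $\R^4$ with image $\SO4$. So there is always an $S$ that is transitive on both spheres. If the two $S$-modules are inequivalent, they form one of the pairs
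\begin{gather*}
(\SU4;\R^6,\C^4),\quad(\Spin7;\R^7,\R^8),\quad(\Spin8;\R^8,\R^8_\pm),\\
(\SP1;\R^3,\Q),\quad(\SP2;\R^5,\Q^2),\quad(\Spin9;\R^9,\R^{16}).
\end{gather*}
The pairs in the first row are independent already for $S$. The fourth pair is independent if $G$ acts on $\Q$ as $\SO4$. In the remaining cases the Hopf map $\eta$ between the unit spheres is $G$-equivariant. For $w=\eta(x)$ we get $\Phi=d\eta_x$, which has norm~$2$, contrary to Lemma~\ref{coiso}. Finally, there are no scalars in odd dimension. \EPf

\begin{lem}\label{triple}
Let $V_1$, $V_2$, $V_3$ be round. If $V_3$ is independent of $V_1$ and of $V_2$, then it is independent of $V_1\oplus V_2$.
\end{lem}

\Pf Take unit vectors $x_i\in V_i$, and put $x=x_1+x_3$ and $w=x_2$. The orbit $Gx$ is a product of unit spheres, so we may take $\kappa=1$. Write $\Phi=(\Phi_1,\Phi_3)$ according to the two factors. The group $G_{x_3}^0$ acts tautly on $V_1\oplus V_2$ and both summands are round for it. Hence $\Phi_1\Phi_1^*=\mathrm{id}_N$ by Lemma~\ref{coiso}. Since $\|\Phi\|\leq1$, we get $\Phi_3=0$. This says that $\Lg_{x_1}=\Lg_{x_1+x_3}+\Lg_{x_1+x_2}$. So $G_{x_1+x_2}$, like $G_{x_1}$, is transitive on the unit sphere of $V_3$. \EPf

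\section{The splitting principle}

\begin{thm}\label{split}
Let $V=U\oplus W$ be a taut representation, and decompose $U$ and $W$ into irreducible summands. If no summand of $U$ is linked to a summand of $W$, then $U$ and $W$ are independent.
\end{thm}

Thus an irreducible summand that is not round is independent of its complement. For a torus the theorem takes the following form.
\begin{itemize}
\item[(T)] The nonzero weights of a taut representation of a torus, counted up to sign and without multiplicity, are linearly independent.
\end{itemize}

We prove the theorem by induction on $\dim V$. By Lemmas~\ref{slice} and~\ref{fix}, the inductive hypothesis applies to the smaller representations obtained from isotropy groups and from fixed point sets.

Suppose first that $U=U_1\oplus\cdots\oplus U_r$ with $r\geq2$. By induction $U_1$ is independent of $W$, so for $x\in U_1$ the group $G_x^0$ has the same orbits in $W$ as $G$. It suffices to show that $U_2\oplus\cdots\oplus U_r$ is independent of $W$ for $G_x^0$. By induction this holds if no $G_x^0$-summand of $U_i$, $i\geq2$, is linked to a summand $W_j$ of $W$. That is so if $W_j$ is not round, and also if $U_1\oplus U_i$ is independent of $W_j$ for $G$. The latter follows by induction unless $V=U_1\oplus U_2\oplus W$ with $W$ irreducible. We are left with this case, with $W$ round. If $U_1$ is not round, the argument just given shows that it is independent of $U_2\oplus W$, which suffices. The same goes for $U_2$. If all three summands are round, we apply Lemma~\ref{triple}.

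By symmetry, we may now assume that $U$ and $W$ are irreducible and nontrivial, that $U$ is not round, and that they are not independent. We derive a contradiction in each of the two cases of Theorem~\ref{known}.

\subsection*{$U$ is polar}

Fix a section $\Sigma$ and let $H$ be the principal isotropy group that fixes it. For a wall $\gamma$ of the Weyl group, let $e_\gamma\in\Sigma$ be a unit normal and $G_\gamma$ the isotropy group of a generic point of $\gamma$. We recall the following facts~\cite{PT}. The nontrivial part of the slice at that point is a round module $U_\gamma=\R e_\gamma\oplus E_\gamma$ of dimension $m_\gamma+1$, in which $e_\gamma$ has isotropy group $H$. For a regular $x\in\Sigma$, the space $\Lg x$ is the orthogonal sum of the $E_\gamma=\Lg_\gamma x$. Moreover, one can take $\kappa=1/\epsilon$, where $\epsilon$ is the distance from $x$ to the nearest wall.

Call $\gamma$ \emph{active} if $\Lg_\gamma w\neq\Lh w$ for some $w\in W$. If $\gamma$ is not active, then $G_\gamma$ and $H^0$ have the same orbits in $W$, because these orbits are connected. If $\gamma$ is active, then by induction $W$ contains a $G_\gamma^0$-summand $W_\gamma$ linked to $U_\gamma$.

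Since $\Lg=\sum\Lg_\gamma$, there is an active wall $\alpha$. Let $\beta$ be another wall of a chamber bounded by $\alpha$, not orthogonal to $\alpha$. The slice at a generic point of $\alpha\cap\beta$ has an irreducible summand of cohomogeneity two with principal isotropy group $H$. This summand is not independent of $W$, so by induction it is all of $U$. Thus $\dim\Sigma=2$.

\emph{Suppose that $\beta$ is not active.} The subspace $W_\alpha$ is invariant under $H^0$, hence under $G_\beta$. Take a unit vector $w\in W_\alpha$, and let $N_\alpha\neq0$ be the orthogonal complement of $\Lh w$ in $\Lg_\alpha w=W_\alpha\cap w^\perp$. Choose $n\in G_\beta$ inducing the reflection of $\Sigma$ in $\beta$. Since $G_\beta w=Hw$, we may assume $nw=w$. The wall $\alpha'=n\alpha$ is different from $\alpha$, and
\[ \Lg_{\alpha'}w=n\Lg_\alpha w=\Lg_\alpha w. \]
Let $x\in\Sigma$ be regular, with nearest wall $\alpha$ at distance $\epsilon$. We have $\xi x=\pm\epsilon\,\xi e_\alpha$ for $\xi\in\Lg_\alpha$. So Lemma~\ref{coiso}, applied to $U_\alpha\oplus W_\alpha$, shows that the $E_\alpha$-component of $\Phi^*\nu$ has length $1/\epsilon$ for every unit $\nu\in N_\alpha$. The $E_{\alpha'}$-component is not zero, because $\Phi(E_{\alpha'})=N_\alpha$. Hence $\|\Phi\|>1/\epsilon$, contrary to Proposition~\ref{curv}.

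\emph{Suppose that $\alpha$ and $\beta$ are both active.} We use the list of irreducible representations of cohomogeneity two~\cite{D,St}. It shows that one multiplicity, say $m_\alpha$, is $1$ or even. By Lemma~\ref{pair}, $W_\alpha\cong U_\alpha$. The vector $w\in W_\alpha$ corresponding to $e_\alpha$ is fixed by $H^0$, and hence by $H$, as $Hw$ is connected.

For each representation in the table below there is an evident element $h\in G$, acting as an involution, with the indicated fixed space. The subscript $0$ stands for trace zero, and $\SO n$ has $n\geq5$.
{\small
\[ \begin{array}{|l|l|l|}\hline
\mbox{Image of $G$}&U&U^h\\ \hline
\F&\Herm_3(\Ca)_0&\Herm_3(\Q)_0\\
\SP3&\Herm_3(\Q)_0&\Herm_3(\C)_0\\
\SO2\times\SO n&\R^2\otimes\R^n&\R^2\otimes\R^{n-2}\\
\SO2\times\G&\R^2\otimes\R^7&\R^2\otimes\R^3\\
\SO2\times\Spin7&\R^2\otimes\R^8&\R^2\otimes\R^4\\
\SU2\times\SU n,\ \U2\times\SU n\ (n\geq3)&\C^2\otimes\C^n&\C^2\otimes\C^2\\
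\SP2\times\SP n\ (n\geq2)&\Q^2\otimes\Q^n&\C^2\otimes\C^n\\
\SU5,\ \U5&\Lambda^2\C^5&\Lambda^2\C^4\\
\Spin{10},\ \U1\cdot\Spin{10}&\C^{16}&\C^8\\ \hline
\end{array} \]}
In each case $U^h$ contains a section, which we take as $\Sigma$. The group $Z_G(h)^0$ acts on $U^h$ irreducibly with cohomogeneity two and with the same walls. Now $h\in H$, so $w\in W^h$. The vector $w$ is fixed by $H$ but moved by $\Lg_\alpha^h$. So $U^h$ and $W^h$ are not independent, contrary to the inductive hypothesis.

Seven representations remain. Six of them are $(\SO3,\R^5)$, $(\SO4,\R^8)$, $(\SO2\times\SO3,\R^6)$ and the adjoint representations of $\SU3$, $\SP2$ and $\G$. Here $m_\alpha=m_\beta\leq2$, so $W_\alpha\cong U_\alpha$ and $W_\beta\cong U_\beta$. Label the walls so that $\alpha$ belongs to a long root. The rank one subgroup $K_\alpha\subset G_\alpha^0$ attached to that root is a circle if $m_\alpha=1$, and is covered by $\SU2$ if $m_\alpha=2$. It contains an element $\sigma\in H$ that acts on each $E_\gamma$ by $(-1)^{\langle\gamma,\alpha^\vee\rangle}$. Thus $\sigma$ is trivial on $U_\alpha$ and is $-1$ on $E_\beta$.

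Let $w'\in W_\beta$ correspond to $e_\beta$. It is fixed by $H$, and $E=\Lg_\beta w'$ is an $H$-module isomorphic to $E_\beta$. Let $W_1$ be the sum of the $G_\alpha^0$-summands of $W$ linked to $U_\alpha$. Then $\sigma$ is trivial on $W_1$, so $E\subset W_1^\perp$. By induction, $G_\alpha^0$ and $H^0$ have the same orbits in $W_1^\perp$. Hence $E$ is $K_\alpha$-invariant. But $K_\alpha$ has no nontrivial representation of dimension $m_\beta$, while $\sigma=-1$ on $E$.

The last representation is $\SO2\times\SO4$ on $\R^2\otimes\R^4$, with weights $\delta\pm\theta_1$ and $\delta\pm\theta_2$. The kernel of $U$ fixes $w$, so it acts trivially on $W$ and we may divide it out. Take $\alpha$ with $m_\alpha=1$. Then $H^0$ is the circle $\delta=\theta_1=0$, and $G_\alpha^0$ is the torus $\delta=\theta_1$. The centralizer of $H^0$ is the maximal torus. Its weights on $U^{H^0}$ are $\delta\pm\theta_1$, and it has a nonzero weight in their span on $W^{H^0}\ni w$. By~(T), that weight is one of $\delta\pm\theta_1$ up to sign. Applying the Weyl group of $\SO4$, we see that $\delta\pm\theta_2$ are weights of $W$. So $G_\alpha^0$ has the weights $2\delta$ and $\delta\pm\theta_2$ on $U_\alpha\oplus W$, contrary to~(T).

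\subsection*{$U$ is of type \textup{(3)}}

By the preceding case, $W$ is round or of type~(3). Write $U=A\oplus A$, where $A=\R^{16}$ or $\Q^n$. Write $G=K\cdot S\cdot G'$, where $S=\Spin9$ or $\SP n$, the group $K$ is $\SO2$, $\U2$ or $\SU2$, and $G'$ acts trivially on $U$.

The Gram matrix of an element of $U$ is $S$-invariant. Its traceless part lies in the $K$-module $\R^2$, $\R^2\oplus\R^3$ or $\R^5$, respectively. Let $K_0$ be the connected isotropy group of a generic Gram matrix. It has dimension $0$, $1$ or $0$, while the generic $K$-orbit has the larger dimension $1$, $3$ or $3$.

Let $L\subset S$ be $\G$ or $\SP{n-1}$, with connected centralizer $\Spin2$ or $\SP1$ in $S$. In the first case $U^L=\R^2\otimes\R^2$ is the sum of two planes, both moved by $\Spin2$. In the other two cases $U^L$ is irreducible of dimension~$8$ and has principal orbits of dimension~$6$.

Suppose that $S$ acts trivially on $W$. No summand of $U^L$ is linked to $W$, so $U^L$ and $W$ are independent by induction. Hence $K_0\cdot G'$ has the same orbits in $W$ as $G$. The image in $K$ of a principal isotropy group of $U$ contains a conjugate of $K_0$, since $\SP n$ is transitive on the pairs with a given Gram matrix. So $U$ and $W$ are independent, a contradiction.

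Suppose that $S$ acts nontrivially on $W$ and that $W$ is round. Then $W$ is $\R^9$, $\R^{16}$, $\Q^n$, or $\R^5$ with $n=2$, and $S$ is transitive on its unit sphere. For $0\neq w\in W$, the group $G_w^0$ therefore maps onto $K$. It preserves a decomposition $A=A_1\oplus A_2$, where $A_2=\R^8$ or $\Q^{n-1}$ is irreducible for $S_w$. The summand $A_2\oplus A_2$ is irreducible and not round for $G_w^0$. By induction it is independent of $A_1\oplus A_1$. Passing to Gram matrices, we find that $K_0$ is transitive on a generic $K$-orbit, which the dimensions forbid.

Finally, suppose that $S$ acts nontrivially on $W$ and that $W$ is of type~(3). If $S=\SP n$, then $U^L$ and $W^L$ are independent by induction. This requires orbits of dimension $12$ for a group of dimension at most $4+4+3$. If $S=\Spin9$, take $w\in\R^2\otimes\R^{16}$ of rank one. Then $G_w^0$ acts on $U$ as $\Spin7$ or $\SO2\times\Spin7$. By induction, the invariant subspaces $\R^2\otimes\R^7$ and $\R^2\otimes\R^8$ are independent. This requires orbits of dimension at least $11+13$ for a group of dimension at most $22$. Theorem~\ref{split} is proved. \EPf

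\section{Spheres and classical projective spaces}

An action on $\R P^m$, $\C P^m$ or $\Q P^m$ is taut if and only if the lifted action on the sphere is~\cite[Proposition~3]{BG}. So for Theorem~\ref{main}(a) we need only consider representations.

We first check that the listed ones are taut. For~(1), (3) and~(4), see Theorem~\ref{known} and~\cite{BS,D}. The orbits in~(2) are linear images of Stiefel manifolds and are known to be taut~\cite{TT,G}.

For the other cases we use the composition of foliations, as in~\cite{W,R}. Let $\K=\C$ or $\Q$ and $n\geq2$. The quotient of the unit sphere of $\K^n\oplus\K^n$ by $\U n$ or $\SP n$ is a round hemisphere in $\R\oplus\K\oplus\R$, and the remaining factor $K$ of the group acts linearly on the coordinate $x^*y\in\K$; see~\cite{GL,R}. Up to scale, the orbit space is therefore that of $K\times\SO2$ on the unit sphere of $\R\oplus\K\oplus\R^2$. In~(5) and~(6), the action of $K$ on $\K$ is polar or is the Hopf action of $\U1$. So these representations are taut by Theorem~\ref{wies}. The same argument applies to~(7) with $k=1$, where $S^7/\SP1$ is a round sphere in $\R\oplus\Q$. For larger $k$, every orbit of~(7) lies in a subrepresentation equivalent to the one with $k=1$.

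Conversely, let $V$ be taut. Join two of its irreducible summands by an edge if they are linked. By Theorem~\ref{split}, $V$ is orbit equivalent to the product of the subrepresentations given by the components of this graph. We may assume that $V=V_1\oplus\cdots\oplus V_k$ is one component. If $k=1$, it is of type~(1) or~(3). Let $k\geq2$.

If the $V_j$ are planes, $V$ is of type~(2). If $G$ acts on some $V_j$ as $\SO4$, then both simple factors act nontrivially on every summand linked to it, so $V$ is again of type~(2). Otherwise, by Lemma~\ref{pair}, the $V_j$ are copies of one module for one simple normal subgroup $S$. If this module is of real type, then $G$ acts as $S$. Theorem~\ref{known} then gives~(2) or~(4), because $\G$ and $\Spin7$ are transitive on orthonormal pairs in $\R^7$ and on orthonormal triples in $\R^8$, respectively.

There remain $S=\SU n$ with $n\geq3$, and $S=\SP n$. Write $V_j=\K^n$ and $G=S\cdot K$, where $K$ acts on $V_j$ from the right by a homomorphism $\chi_j$ to the unit scalars. For $S=\SP1$ we may assume that $K$ is a torus. Let $x$ be the first basis vector of $V_1$. The group $G_x^0$ maps onto $K$. It preserves $V_j=\K\oplus\K^{n-1}$ for $j\geq2$, and acts on the first summand by $q\mapsto\chi_1q\chi_j^{-1}$.

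\subsection*{Two summands}

If $\K=\C$, then $\SU n$ and $\U n$ have the same orbits. We get~(2) if $\chi_1=\chi_2$ and~(5) otherwise.

If $\K=\Q$, then the action of $K$ on $\Q$ just described is taut. So by~(T), if the image of $K$ in $\SP1\times\SP1$ is a circle, it is conjugate to $\U1\times1$, $1\times\U1$ or $\Delta\U1$. The other nontrivial connected subgroups are, up to conjugacy, $\U1\times\U1$, $\Delta\SP1$, and those containing a factor $\SP1$. The last ones are transitive on $S^3$ and all give the same orbits in $V$. Thus we get~(2) or~(6) if $n\geq2$, and~(2), (5) or~(7) if $n=1$.

\subsection*{Three or more summands}

Let $n\geq2$. For $G_x^0$, the subspace $\K\oplus\K$ of $V_2\oplus V_3$ is independent of $\K^{n-1}\oplus\K^{n-1}$ by Theorem~\ref{split}. Indeed, $S_x$ is trivial on the former and transitive on both unit spheres of the latter. Given $(q_2,q_3)\in\K\oplus\K$, choose $y_2$, $y_3\in\K^{n-1}$ with $y_2^*y_3=\bar q_2q_3$. Both products transform by $q\mapsto\chi_2q\chi_3^{-1}$. By independence, the $K$-orbit of $y_2^*y_3$ is also an orbit of the stabilizer of $(q_2,q_3)$, so it is a point. Hence $\chi_2q\chi_3^{-1}=q$ for all $q\in\K$.

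The numbering is arbitrary. So all $\chi_j$ are equal if $\K=\C$, and all are trivial if $\K=\Q$. We get~(2), since $\SU n$ is taut only for $k<n$, and then it has the orbits of $\U n$.

Let $n=1$, and write the characters $\chi_j$ additively. They are defined up to sign. The torus $K$ acts tautly on $V_2\oplus\cdots\oplus V_k$ with weights $\chi_1\pm\chi_j$. Suppose $\chi_1\neq0$. Each pair $\{\chi_1+\chi_j,\chi_1-\chi_j\}$ has sum $2\chi_1$, so by~(T) the pair does not depend on $j\geq2$. Thus whenever one character is nonzero, all the others agree up to sign. As $k\geq3$, either all the characters agree up to sign, which gives~(2), or exactly one is nonzero, which gives~(7). This proves Theorem~\ref{main}(a).

\section{Taut actions on the Cayley plane}

We view $X=\Ca P^2$ as the set of idempotents of trace one in $J=\Herm_3(\Ca)$, so that $X$ has diameter $\pi/2$. The group $\G$ acts on the matrix entries. Its subgroups $\SU3$ and $\SU2$ have fixed point sets $\C P^2$ and $\Q P^2$, and their centralizers in $\F$ are denoted by $\SU3'$ and $\SP3$. The group $\Spin8$ fixes the three diagonal idempotents. It acts on the off-diagonal entries by its three $8$-dimensional representations $V_0$, $V_1$, $V_2$, which $\F$ permutes. The tangent spaces at the three fixed points are the sums $V_i\oplus V_j$.

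Polar actions on $X$ are taut~\cite{BG,W}. In this section we treat the eight other groups of Theorem~\ref{main}(b).

\subsection*{$G=\G$, $\Spin6$, $\Spin6\cdot\Spin2$, $\Spin7$}

We use the reduction principle~\cite[Proposition~6]{BG}. Let $H$ be a principal isotropy group, and suppose $X^H$ is connected and equals $X^L$ for a finite $2$-group $L\subset H$. The principle says that the action is taut if the action of $N_G(H)/H$ on $X^H$ is.

For the first three groups, the slice at a fixed point shows that $H=\SU2$. So $X^H=\Q P^2$ and we take $L=\{\pm1\}$. The identity component of the reduced group is the subgroup
\[ \Delta\SP1,\qquad\SP1\times\Delta\U1,\qquad\SP1\times\U1\times\U1 \]
of $\SP1^3\subset\SP3$, respectively. The first lifts to $\SO4$ on three copies of $\R^4$. The other two lift to representations orbit equivalent to the product of $(\SP1,\Q)$ with $\U2$ or $\U2\times\U1$ on $\C^2\oplus\C^2$. All of these are taut.

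For $\Spin7$ we have $H=\SU3$ and $X^H=\C P^2$, and we take for $L$ the real diagonal matrices in $H$. The reduced group is one-dimensional, and its identity component fixes a projective line pointwise. It lifts to the product of the scalar actions on $\C$ and $\C^2$, which is taut.

\subsection*{$G=\U1$, $\SU2$, $\SO3$, $\SU3$}

For $q\in X$ put $h_q=\langle\cdot,q\rangle=\cos^2d(\cdot,q)$. Let $\beta(M)$ denote the sum of the $\Z_2$-Betti numbers of $M$.

\begin{lem}\label{count}
Let $M\subset X$ be a closed connected submanifold of dimension $m\leq8$ whose inclusion is null-homotopic. Suppose that for generic $q$ the function $h_q|M$ has at most $\beta(M)$ critical points with nonzero value. Then $M$ is taut.
\end{lem}

\Pf It suffices to prove that $E_q$ is perfect for generic $q$. We may assume that $q$ is not focal and that no normal geodesic from $M$ to $q$ has length in $\frac\pi2\Z$. Each critical point of $h_q|M$ with nonzero value then gives two normal geodesics to $q$ of length less than $\pi$. All the others are obtained from these by adding full periods.

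Along a geodesic of $X$, the normal Jacobi fields have period $\pi$, and there are $7+15=22$ conjugate points per period, counted with multiplicity. The number of focal points of $M$ on an interval differs from the number of conjugate points by a bounded amount. So there are also $22$ focal points per period, of which $15-m$ occur at time $\pi$. Hence the Morse series of $E_q$ is $Q(s)/(1-s^{22})$, where $\deg Q\leq m+7$ and $Q(1)\leq2\beta(M)$.

On the other hand, $\mathcal P(X,M\times q)\simeq M\times\Omega X$. Its Poincar\'e series is $P_M(s)(1+s^7)/(1-s^{22})$, where $P_M$ is the Poincar\'e polynomial of $M$. The Morse inequalities in degrees below $22$ give $Q\geq P_M(s)(1+s^7)$ coefficientwise. Setting $s=1$ shows that equality holds, so $E_q$ is perfect. \EPf

\medskip

The lemma applies to every $M\subset X$ of dimension at most~$7$ that is taut in $J$. Indeed, $X$ is $7$-connected, and for generic $q$ the function $h_q|M$ is positive and Morse, hence perfect. As an $\SU3$-module, $J$ is the sum of three copies of $\C^3$ and a trivial module. So $\U1$, $\SU2$ and $\SO3$ act on $J$ by representations of type~(2) plus trivial ones, and they are taut on $X$.

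For $G=\SU3$, write $J=\Herm_3(\C)\oplus\C^{3\times3}$, in such a way that $(g,u)\in\SU3\times\SU3'$ sends $(A,Z)$ to $(uAu^*,gZu^*)$. Choose orthonormal $a_1$, $a_2$, $a_3=a_1a_2$ in $\C^\perp\subset\Ca$. The points $vv^*$, where $v=(x_1a_1,x_2a_2,x_3a_3)^T$ and $x\in S^2$, form a totally geodesic $\R P^2$. In the basis $-a_j$ of $\C^\perp$ they are given by
\[ A=\diag(x_1^2,x_2^2,x_3^2),\qquad Z=\diag(x_2x_3,x_3x_1,x_1x_2). \]
This $\R P^2$ is orthogonal to the orbits of $\SU3\cdot\SU3'$, which has cohomogeneity two~\cite{PTh}. So it meets all of them. Consequently, at every point of $X$ either $Z$ has rank at most one, or
\[ \det Z>0\qquad\mbox{and}\qquad A=\det Z\cdot(Z^*Z)^{-1}. \]

In the first case the $G$-orbit is a point or a round $S^5$, and the lemma applies. In the second case the orbit $M$ of $p=(A,Z)$ is free. A path from $p$ to a fixed point of $G$ then provides a null-homotopy of $M$. For generic $q=(A',Z')$ put $B=Z(Z')^*$. Then
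\[ h_q(gp)=\tr(AA')+2\,\mathrm{Re}\tr(gB)=\det B\cdot\tr\big((B^*B)^{-1}\big)+2\,\mathrm{Re}\tr(gB). \]
As $\det B>0$, left and right translations in $\SU3$ reduce us to $B=\diag(c_2c_3,c_3c_1,c_1c_2)$, with distinct $c_j>0$. The constant term is then $\sum c_j^2$.

At a critical point the skew-Hermitian part of $gB$ is scalar. So $gB$ is normal, $g$ commutes with $B^2$, and $g$ is diagonal. Writing $g=\diag(z_2\bar z_3,z_3\bar z_1,z_1\bar z_2)$ with $|z_j|=1$, we get
\[ h_q(gp)=|c_1z_1+c_2z_2+c_3z_3|^2. \]
At a critical point with nonzero value the $z_j$ agree up to sign, so $g$ is real. There are $4=\beta(\SU3)$ real diagonal matrices in $\SU3$, and Lemma~\ref{count} shows that $M$ is taut.

\section{The remaining subgroups of $\F$}

Let now $G\subset\F$ be closed, connected and taut on $X$. We show that it occurs in Theorem~\ref{main}(b). By~\cite{PTh,GK}, the following groups are polar: the trivial group, $\F$, $\Spin9$, the groups containing $\SP3$, and
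\[ \Spin8,\quad\Spin7\cdot\Spin2,\quad\Spin6\cdot\Spin3,\quad\SU3\cdot\SU3',\quad\G\times\SO3. \]
We use Lemma~\ref{slice} and Theorem~\ref{split} without further mention, together with two observations.
\begin{itemize}
\item[(I)] By Theorem~\ref{known} and~\cite{D}, these irreducible representations are not taut: $\SO3$ on $\R^7$ or $\R^9$; $\SU2$ on $\C^4$; $\SP1\times\SO3$ on $\Q\otimes\R^3$; $\SP1\times\SU2$ on $\Q\otimes_\Q S^5(\C^2)$; $\U2\times\SO3$ on $\C^2\otimes\C^3$; $\SO2\times\SO3$ on $\R^2\otimes\R^7$.
\item[(H)] A connected subgroup of $\SP2\cdot\SP1$ that is irreducible on $\R^5$ is not taut on $\R^5\oplus\Q^2$. Indeed, the Hopf map shows that the two summands are not independent. So $\R^5$ would be round, the group would contain $\SP2$, and $\R^5$ would be linked to $\Q^2$, contrary to Lemma~\ref{pair}.
\end{itemize}

\subsection*{$G\subset\Spin8$}

Each $V_i\oplus V_j$ is taut, and $G$ is almost effective on each $V_i$. By~(H), no $V_i$ has an irreducible summand of dimension~$5$.

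Suppose $V_0$ has a nontrivial summand that is not round. It is then $\R^2\otimes\R^3$, $\R^2\otimes\R^4$, $\mathfrak{su}(3)$ or $(\SO4,\R^8)$. In each case $G$ is not abelian, but the connected principal isotropy group of the summand is a torus. This torus cannot have the same orbits in $V_1$ as $G$. So all nontrivial summands of the $V_i$ are round.

Suppose some summand has dimension at least~$6$. Its transitive simple factor is $\Spin8$, $\Spin7$, $\G$, $\Spin6$ or $\SU3$. The factor $\SP2$ is excluded, as it has a summand $\R^5$ in another $V_i$. Since $G$ normalizes this factor, it is in our list, unless $G=\SU3\cdot T$ with $T$ a subtorus of the diagonal torus of $\SU3'$. If $\epsilon_0$, $\epsilon_1$, $\epsilon_2$ are the diagonal weights, then
\[ V_1\oplus V_2=\C_{\epsilon_2-\epsilon_0}\oplus\C_{\epsilon_0-\epsilon_1}\oplus\C^3_{\epsilon_1}\oplus\C^3_{\epsilon_2}. \]
The sum of the two lines is independent of $\C^3\oplus\C^3$. Its connected principal isotropy group preserves the Hermitian product of the two vectors in $\C^3$. Hence $G$ preserves it too, and $\epsilon_1=\epsilon_2$ on $T$. By symmetry $T$ is trivial.

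Suppose all summands have dimension at most~$4$. The type $\R^3\oplus\R^3\oplus\R^2$ for $V_0$ would give a summand of dimension $6$ or $8$ in $V_1$. So $V_0$ is a sum of two invariant $4$-dimensional subspaces, and $G\subset\SP1^4$. Here
\[ V_0=\Q_{12}\oplus\Q_{34},\qquad V_1=\Q_{13}\oplus\Q_{24},\qquad V_2=\Q_{14}\oplus\Q_{23}, \]
with action $q\mapsto g_jqg_k^{-1}$ on $\Q_{jk}$. After a conjugation, $\tau=(i,i,i,i)$ normalizes $G$ and its connected centralizer is a maximal torus $T\subset\U1^4$ of $G$. Let $\chi_1,\ldots,\chi_4$ be the corresponding characters of $T$. The eigenspaces of $\tau$ on $\Q_{jk}$ are planes with weights $\chi_j\pm\chi_k$.

Apply Lemma~\ref{fix} to $V_0\oplus V_1$, with $\tau$ multiplied by arbitrary signs on the four summands. For any choice of $y_j=\pm\chi_j$, we find that $y_1-y_2$, $y_2-y_4$, $y_4-y_3$, $y_3-y_1$ are the weights of a taut representation of $T$. Their sum is zero, so by~(T) they cancel in pairs. That is,
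\[ y_1=y_4\quad\mbox{or}\quad y_2=y_3\quad\mbox{or}\quad y_1+y_4=y_2+y_3. \]
Evaluate the $\chi_j$ at a generic element of the Lie algebra of $T$, and renumber so that the absolute values satisfy $a_1\geq a_2\geq a_3\geq a_4$. If $a_2>0$, the choices $y=(a_1,\pm a_2,\mp a_3,-a_4)$ give $a_1-a_4=\pm(a_2-a_3)$ with both signs, so $a_1=a_4$. Hence at most one $\chi_j$ is nonzero, or all agree up to sign. So $G$ is trivial, or it is $\U1$ or $\SP1$, embedded in one factor or diagonally. Such a group fixes a plane in each $V_i$, so it lies in a conjugate of $\SU3$. The weights show that it is $1$, $\U1$, $\SU2$ or $\SO3$.

\subsection*{$G\subset\Spin9$}

The slice $\R^{16}$ at the fixed point is taut. By Lemma~\ref{fix}, so is the action on the cut locus $S^8\subset\R^9$ of that point. By the preceding case we may assume that $G$ fixes no nonzero vector of $\R^9$. Let $E\subset\R^9$ be an irreducible summand of largest odd dimension.

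If $\dim E=9$, then by~(I) the group $G$ is $\Spin9$ or $\SP1\cdot\SP1$. For the latter, $\R^{16}$ is the sum of two $8$-dimensional summands that are not round. Each has orbits of dimension $6=\dim G$, so they are not independent.

If $\dim E=7$, then $G$ is $\Spin7\cdot\Spin2$ or $\G\times\Spin2$. For the latter, $\R^{16}=\R^2\oplus(\R^2\otimes\R^7)$. These summands are not independent, because a principal isotropy group of the second has finite image in $\SO2$.

For smaller $E$, take a unit vector $u\in E^\perp$. The slice at $u\in S^8$ contains $E\oplus\R^8$, where $\R^8$ is the normal space of $S^8$. If $\dim E=5$, then $E$ is independent of $E^\perp$. So $G_u^0$ is irreducible on $E$, contrary to~(H).

Let $\dim E=3$, and let $S$ be the simple factor of $G$ that acts on $E$. Suppose first that $S$ acts trivially on $E^\perp$, so that $G=\Spin3\cdot K$ with $K\subset\Spin6$. The group $S\times K_u^0$ acts on $\R^8=\Q^2$, with $K_u^0\subset\SP2$ and with $S$ acting by scalars. No summand of $\Q^2$ is linked to $E$. So $\U1\times K_u^0$ has the same orbits in $\Q^2$ as $S\times K_u^0$. It follows that no circle of $\SP2$ centralizes $K_u^0$: an eigenspace of nonzero weight of that circle in $\C^4=\Q^2$ would be invariant under the first group and not under the second. But a proper connected subgroup of $\SO6$ without fixed vectors lies in $\U3$, $\SO4\times\SO2$ or $\SO3\times\SO3$. For a suitable $u$, its isotropy group lies in $\U2$ or $\SO3\times\SO2$, and these centralize a circle. Hence $K=\Spin6$.

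Suppose next that $S$ acts nontrivially on a summand $E'$ of $E^\perp$. We cannot have $E'=\R^2\otimes\R^3$, which is not independent of $E$. If $\dim E'=4$, then Lemma~\ref{pair} forces the image of $G$ on $E'$ to be $\SO4$. Then $G=\SO4\times\Spin2\subset\G\times\Spin2$, and $\R^{16}$ contains the summands $\R^2$ and $\R^2\otimes\R^3$, which are not independent. If $\dim E'=3$, then $\R^9$ is a sum of three $3$-dimensional summands. In this case $\R^{16}$ contains $(\SU2,\C^4)$ or $(\SP1\times\SO3,\Q\otimes\R^3)$, contrary to~(I).

\subsection*{$G$ has no fixed point}

The maximal connected subgroups of $\F$ other than $\Spin9$ are $\SP3\cdot\SP1$, $\SU3\cdot\SU3'$, $\G\times\SO3$ and the principal $\SO3$; see~\cite{Dy,GK}. The first three are the connected stabilizers of $\Q P^2$, $\C P^2$ and $\R P^2$.

For the principal $\SO3$ we have $J=\R\oplus\R^9\oplus\R^{17}$. The $14$-dimensional slice at a fixed point of its maximal torus therefore has several distinct nonzero weights, contrary to~(T).

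Suppose $G$ preserves $\Q P^2$. Its image $K$ in $\SP3$ leaves no quaternionic line invariant, so it is irreducible over $\Q$. By Lemma~\ref{fix} the action on $\Q P^2$ is taut, so~(I) excludes $K=\SU2$ on $S^5(\C^2)$. Hence $K=\SP3$ and $G$ is polar, or else $K$ lies in $\U3$ or $\SP1\cdot\SO3$ and $G$ preserves a $\C P^2$ or an $\R P^2$.

Suppose $G$ preserves $\C P^2$. Its image in $\SU3'$ is irreducible. If the image is $\SO3$, then $G$ preserves $\R P^2$, a case treated below. Otherwise $G=K\cdot\SU3'$ with $K\subset\SU3$, or $G$ is a diagonal $\SU3$. The slice at a point of $\C P^2$ is $\C^2\otimes\C^3$.

If $G$ is diagonal, or $K$ is $\SU2$ or $\U2$, the slice splits as $(\C^2\otimes\C^2)\oplus\C^2$. No summand of the first part is linked to $\C^2$. But the connected principal isotropy group of the first part is a torus, which cannot be transitive on $S^3\subset\C^2$. The case $K=\SO3$ is excluded by~(I). If $K$ is a torus, possibly trivial, choose an involution $\tau\in\G$ that acts on $\C\subset\Ca$ by conjugation and inverts $K$. Then $Z_G(\tau)^0=\SO3$ acts on $X^\tau=\Q P^2$ by real matrices. This lifts to $\SP1\times\SO3$ on $\Q\otimes\R^3$, contrary to Lemma~\ref{fix} and~(I). So $K=\SU3$ and $G$ is polar.

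Finally, suppose $G$ preserves $\R P^2$. Then $G=K\cdot S$, where $K\subset\G$ and $S$ is a simple group of rank one that maps onto $\SO3$. The connected isotropy group of a point of $\R P^2$ is $K\cdot T$, where $T$ is a circle in $S$. It acts on the slice $\R^2\otimes\R^7$, and $T$ has a nonzero weight $\delta$ on $\R^2$. Let $\hat K$ be the image of $K\cdot T$ in $\G$. If $\hat K$ is trivial, then $G=\SO3$, which is excluded by $\tau$ as above. If $\hat K$ is irreducible on $\R^7$, then $G=\G\times\SO3$ by~(I).

Otherwise, choose an irreducible $\hat K$-summand $E_1\subset\R^7$ of odd dimension, trivial if possible, and a different, nontrivial one $E_2$. The circle $T$ is central, so it acts trivially on $E_1$. If $\dim E_1=1$ and $E_2$ is a plane of weight $\mu$, then the slice has the weights $\delta$ and $\delta\pm\mu$, contrary to~(T). In all other cases $\R^2\otimes E_1$ is linked to no summand of $\R^2\otimes E_2$, so the two are independent. The connected principal isotropy group of $\R^2\otimes E_1$ lies in $K$. Hence $K$ and $K\cdot T$ have the same orbits in $\R^2\otimes E_2$. This is impossible, since for $0\neq e\in\R^2$ the subspace $e\otimes E_2$ is invariant under $K$ and not under $T$. The proof of Theorem~\ref{main} is complete. \EPf

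\begin{thebibliography}{PTh}

\bibitem[Be]{Be} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[BG]{BG} L.~Biliotti and C.~Gorodski, \emph{Polar actions on compact rank one symmetric spaces are taut}, Math. Z. \textbf{255} (2007), 335--342; arXiv:math/0512156.

\bibitem[BS]{BS} R.~Bott and H.~Samelson, \emph{Applications of the theory of Morse to symmetric spaces}, Amer. J. Math. \textbf{80} (1958), 964--1029.

\bibitem[D]{D} J.~Dadok, \emph{Polar coordinates induced by actions of compact Lie groups}, Trans. Amer. Math. Soc. \textbf{288} (1985), 125--137.

\bibitem[Dy]{Dy} E.~B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Amer. Math. Soc. Transl. (2) \textbf{6} (1957), 111--244.

\bibitem[G]{G} C.~Gorodski, \emph{Taut representations of compact simple Lie groups}, Illinois J. Math. \textbf{52} (2008), 121--143.

\bibitem[GK]{GK} C.~Gorodski and A.~Kollross, \emph{Some remarks on polar actions}, Ann. Global Anal. Geom. \textbf{49} (2016), 43--58.

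\bibitem[GL]{GL} C.~Gorodski and A.~Lytchak, \emph{Isometric actions on spheres with an orbifold quotient}, Math. Ann. \textbf{365} (2016), 1041--1067.

\bibitem[GT]{GT} C.~Gorodski and G.~Thorbergsson, \emph{The classification of taut irreducible representations}, J. Reine Angew. Math. \textbf{555} (2003), 187--235.

\bibitem[Oz]{Oz} T.~Ozawa, \emph{On critical sets of distance functions to a taut submanifold}, Math. Ann. \textbf{276} (1986), 91--96.

\bibitem[PT]{PT} R.~S. Palais and C.-L. Terng, \emph{Critical point theory and submanifold geometry}, Lecture Notes in Math., vol. 1353, Springer, 1988.

\bibitem[PTh]{PTh} F.~Podest\`a and G.~Thorbergsson, \emph{Polar actions on rank-one symmetric spaces}, J. Differential Geom. \textbf{53} (1999), 131--175.

\bibitem[R]{R} M.~Radeschi, \emph{Clifford algebras and new singular Riemannian foliations in spheres}, Geom. Funct. Anal. \textbf{24} (2014), 1660--1682.

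\bibitem[St]{St} E.~Straume, \emph{Compact connected Lie transformation groups on spheres with low cohomogeneity, I}, Mem. Amer. Math. Soc. \textbf{119} (1996), no.~569.

\bibitem[TT]{TT} C.-L. Terng and G.~Thorbergsson, \emph{Taut immersions into complete Riemannian manifolds}, Tight and taut submanifolds, MSRI Publ., vol.~32, Cambridge Univ. Press, 1997, pp.~181--228.

\bibitem[W]{W} S.~Wiesendorf, \emph{Taut submanifolds and foliations}, J. Differential Geom. \textbf{96} (2014), 457--505.

\end{thebibliography}

\end{document}
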